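# A Complete Calculus for Loop Acceleration and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loop acceleration describes $n$ iterations of an integer loop by a single formula. Frohn's acceleration calculus is correct whenever it succeeds, but it fails already on linear loops with quadratic closed forms. We extend it with *counters*, i.e., auxiliary variables bounded by $n$, and with a technique based on sign variations. The extended calculus is complete and exact for all polynomial guards and all affine updates whose eigenvalues have a real power. The same holds for the corresponding C-finite polynomial updates. The number of counters is optimal, which also answers Frohn's question on quadratic closed forms. Finally, we classify all C-finite updates by their eigenvalues: whether the loop runs $n$ times is either decidable in polynomial time for every guard, or coNP-hard for some guard. In the second case, there is no efficiently checkable exact acceleration unless NP = coNP.

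## 1 Introduction

Acceleration techniques summarize a single-path loop by a formula relating the initial values, the number $n$ of iterations, and the final values. The final values can often be obtained by solving recurrences. The difficulty is to express, without a universal quantifier, that the guard holds in all $n$ iterations.

The calculus of Frohn [1], developed further with Fuhs [2], is the standard tool for this step and is still used for it in recent work [3]. Its main theorem states that a successful derivation yields an under-approximation of the loop, and an equivalent formula if all steps are exact. It does not say when a derivation exists. The available techniques tolerate only one change of monotonicity, and in one direction they are not exact.

In this paper, we strengthen this correctness theorem to a completeness theorem and determine its limits.

- **Completeness (Thm. 4).** With counters, the calculus exactly accelerates every loop with a polynomial guard and a C-finite update whose eigenvalues have a real power. This covers affine loops with real eigenvalues, finite monoid transformations, triangular weakly non-linear loops, and polynomial closed forms of any degree. The counters are uniquely determined and computable in polynomial time.
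- **Optimality (Thm. 5).** An inequation whose closed form has degree $r$ needs $\lfloor r/2\rfloor$ counters with our technique. In general, no technique can use fewer.
- **Dichotomy (Thm. 6).** For every C-finite update, we determine whether $n$ iterations can be checked in polynomial time for all guards. If not, the problem is coNP-hard. Hardness occurs even for one fixed linear loop with the guard $x_1>0$.

Sec. 2 fixes notation and Sec. 3 recalls the existing techniques. Sec. 4 adds counters to the calculus, and Sec. 5 presents the new technique. The three results above are proven in Sec. 6, 7, and 8. Sec. 9 discusses related work and Sec. 10 concludes.

## 2 Preliminaries

A loop $\mathcal T=\langle\varphi,\vec a\rangle$ stands for
$$\textbf{while } \varphi \textbf{ do } \vec x\leftarrow\vec a(\vec x),$$
where $\vec a:\mathbb Z^d\to\mathbb Z^d$ and $\varphi$ is a Boolean combination of atoms $p>0$. We write $\vec x^{(i)}=\vec a^i(\vec x)$, $\Delta e=e\circ\vec a-e$, and
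$$\mathit{run}_\varphi(\vec x,n)\iff \varphi(\vec x^{(i)})\text{ for all }0\le i<n.$$
So $n$ iterations lead from $\vec x$ to $\vec x'$ iff $\vec x'=\vec x^{(n)}\land \mathit{run}_\varphi(\vec x,n)$. Sec. 4 and 5 apply to every loop with a closed form for $\vec x^{(n)}$. Elsewhere, the atoms and the update are polynomials with rational coefficients.

**Definition 1 (C-Finite Update, Rank).** Let $S$ be the ring homomorphism $p\mapsto p\circ\vec a$ on $\mathbb C[\vec x]$. The update $\vec a$ is *C-finite* if some monic $\mu\in\mathbb Q[X]$ satisfies $\mu(S)x_l=0$ for all variables $x_l$.

The roots of the least such $\mu$ are the *eigenvalues* of $\vec a$, and an eigenvalue is *simple* if it is a simple root. The *rank* of $\vec a$ is the rank of the multiplicative group generated by the *phases* $\lambda/|\lambda|$ of the non-zero eigenvalues $\lambda$.

Affine updates are C-finite by the Cayley–Hamilton theorem, and so are the solvable updates of [10]. Rank $0$ means that every eigenvalue has a real power. For example, triangular updates $a_l=c_lx_l+p_l(x_1,\dots,x_{l-1})$ with $c_l\in\mathbb Z$ have rank $0$.

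We recall some standard facts on C-finite updates. As $S$ is a homomorphism, the product of its generalized eigenspaces for $\lambda$ and $\lambda'$ lies in the one for $\lambda\lambda'$, and likewise for eigenspaces. So every polynomial $p$ has a least monic annihilator $\mu_p$, whose roots are (possibly empty) products of eigenvalues of $\vec a$. One finds $\mu_p$ by computing $p,Sp,S^2p,\dots$ until they are linearly dependent. For all $i$ beyond a constant,
$$p(\vec x^{(i)})=\sum_{\lambda}P_\lambda(\vec x,i)\,\lambda^i, \tag{1}$$
where $\lambda$ ranges over the non-zero roots of $\mu_p$ and the $P_\lambda$ are polynomials with algebraic coefficients. If all non-zero eigenvalues of $\vec a$ are simple, the $P_\lambda$ do not depend on $i$. By (1), $\vec x^{(i)}$ has $O(s+i)$ bits if $\vec x$ has $s$ bits.

As in [11], we pass to powers of the update. For $L\ge1$ and $n_j=\lceil (n-j)/L\rceil$,
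$$\langle\varphi,\vec a\rangle\text{ runs $n$ times from }\vec x\iff \langle\varphi\circ\vec a^j,\vec a^L\rangle\text{ runs $n_j$ times from $\vec x$ for all }0\le j<L. \tag{2}$$
The eigenvalues of $\vec a^L$ are the $L$-th powers of those of $\vec a$. If all non-zero eigenvalues of $\vec a$ are simple, the same holds for $\vec a^L$.

By Tarski's theorem, every first-order formula over the reals with algebraic constants is effectively equivalent to a quantifier-free one with integer coefficients. Hence such formulas may be used as guards and as conditions on states.

## 3 Existing Acceleration Techniques

The calculus of [1] processes the guard piece by piece. To handle a piece $\chi$, it may assume the part $\check\varphi$ that has already been processed. Its monotonicity techniques are as follows, where each premise only has to hold for states $\vec x$ satisfying $\check\varphi$, and $\chi$ is $e>0$ in the last two rows.

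| technique | premise | constraint | exact |
|---|---|---|---|
| monotonic decrease [5] | $\chi(\vec a(\vec x))\Rightarrow\chi(\vec x)$ | $\chi(\vec x^{(n-1)})$ | yes |
| monotonic increase | $\chi(\vec x)\Rightarrow\chi(\vec a(\vec x))$ | $\chi(\vec x)$ | yes |
| eventual decrease | $\Delta e(\vec x)\le0\Rightarrow\Delta e(\vec a(\vec x))\le0$ | $e(\vec x)>0\land e(\vec x^{(n-1)})>0$ | yes |
| eventual increase | $\Delta e(\vec x)\ge0\Rightarrow\Delta e(\vec a(\vec x))\ge0$ | $e(\vec x)>0\land\Delta e(\vec x)\ge0$ | no |

The remaining technique of [1], metering functions, is not exact in general either. The evaluation in [1] reports a failure on
$$\textbf{while } x_3>0\textbf{ do }(x_1,x_2,x_3)\leftarrow(x_1+1,\;x_2-x_1,\;x_3+x_2), \tag{$\mathcal T_{cub}$}$$
whose closed form is cubic. It then asks whether the approach handles all linear loops with conjunctive guards and at most quadratic closed forms. To study this question, consider
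$$\textbf{while } x_0>0\textbf{ do }(x_0,\dots,x_{r-1},x_r)\leftarrow(x_0+x_1,\dots,x_{r-1}+x_r,\;x_r). \tag{$\mathcal T_r$}$$
Here $x_0^{(i)}=\sum_j\binom ij x_j$. None of the four premises holds for $\mathcal T_2$, since the sign of $x_2$ is unknown. Sec. 7 shows that adding further techniques cannot make the original calculus exact on $\mathcal T_2$ in the usual arithmetic.

## 4 A Calculus with Counters

We omit the conjunct $\vec x'=\vec x^{(n)}$, which is part of every result, and concentrate on the guard.

**Definition 2 (Constraint).** A *constraint* is a quantifier-free formula $\psi(\vec x,n,\vec k)$, where the *counters* $\vec k$ range over $\{0,\dots,n\}$. It may contain closed forms $\vec x^{(t)}$ with $t$ linear in $n$ and $\vec k$. The constraint is

- *equivalent* to $\langle\varphi,\vec a\rangle$ if $\mathit{run}_\varphi(\vec x,n)\iff\exists\vec k.\,\psi$ for all $\vec x$ and all $n>0$;
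- *unambiguous* if for all $\vec x$ and $n$, at most one $\vec k$ satisfies it;
- *efficient* if it can be evaluated in time polynomial in the bit length of $\vec x,n,\vec k$.

In satisfiability queries, counters are just further free variables, like $n$ itself.

**Definition 3 (Acceleration Calculus).** A constraint $\psi'$ is *exact for $\chi$ given $\check\varphi$* if
$$\mathit{run}_{\check\varphi}(\vec x,n)\quad\text{implies}\quad \mathit{run}_\chi(\vec x,n)\iff\exists\vec k.\,\psi'.$$
It is *unambiguous given $\check\varphi$* if $\mathit{run}_{\check\varphi}(\vec x,n)$ implies that there is at most one such $\vec k$. Regarding guards as sets of clauses, we define
$$[\![\,\psi\mid\check\varphi\mid\hat\varphi\mid\vec a\,]\!]\leadsto_e[\![\,\psi\land\psi'\mid\check\varphi\cup\chi\mid\hat\varphi\setminus\chi\mid\vec a\,]\!]$$
whenever $\emptyset\ne\chi\subseteq\hat\varphi$, $\psi'$ is exact for $\chi$ given $\check\varphi$, and the counters of $\psi'$ are fresh.

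Without counters, these are the exact steps of [1]. The correctness proof carries over.

**Theorem 1 (Correctness).** *If $[\![\,\top\mid\top\mid\varphi\mid\vec a\,]\!]\leadsto_e^*[\![\,\psi\mid\varphi\mid\top\mid\vec a\,]\!]$, then $\psi$ is equivalent to $\langle\varphi,\vec a\rangle$. If each step uses a constraint that is unambiguous given $\check\varphi$, then $\psi$ is unambiguous.*

*Proof.* We show that $\exists\vec k.\,\psi\iff\mathit{run}_{\check\varphi}$ is preserved. As the counters $\vec k'$ of $\psi'$ are fresh,
$$\exists\vec k,\vec k'.\,\psi\land\psi'\iff\mathit{run}_{\check\varphi}\land\exists\vec k'.\,\psi'\iff\mathit{run}_{\check\varphi}\land\mathit{run}_\chi\iff\mathit{run}_{\check\varphi\land\chi}.$$
If $\psi\land\psi'$ holds, then $\vec k$ is unique by induction, and $\vec k'$ is unique because $\mathit{run}_{\check\varphi}$ holds. ∎

## 5 Acceleration via Sign Variations

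### 5.1 Levels

The idea is to cut a run into boundedly many segments, each of which can be checked at its two ends.

**Definition 4 (Level Function).** Let $W:\mathbb Z^d\to\{0,\dots,m\}$ be such that each condition $W(\vec x)=l$ is a quantifier-free formula. Then $W$ is a *level function* for $\chi$ given $\check\varphi$ if $\mathit{run}_{\check\varphi}(\vec x,n)$ and $0\le h\le i\le j<n$ imply:

- (L1) $W(\vec x^{(h)})\ge W(\vec x^{(j)})$.
- (L2) If $W(\vec x^{(h)})=W(\vec x^{(j)})$, $\chi(\vec x^{(h)})$, and $\chi(\vec x^{(j)})$, then $\chi(\vec x^{(i)})$.

**Theorem 2 (Conditional Acceleration via Levels).** *Let $W$ be such a level function and let $\Lambda_l$ be $\chi\land W=l$. Put $k_0=n$ and $k_{m+1}=0$. The following constraint with counters $k_1,\dots,k_m$ is exact for $\chi$ and unambiguous, given $\check\varphi$:*
$$\bigwedge_{l=0}^m\Big(k_{l+1}=k_l\ \lor\ \big(k_{l+1}<k_l\land\Lambda_l(\vec x^{(k_{l+1})})\land\Lambda_l(\vec x^{(k_l-1)})\big)\Big). \tag{3}$$

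*Proof.* Assume $\mathit{run}_{\check\varphi}(\vec x,n)$. If (3) holds, the intervals $I_l=[k_{l+1},k_l)$ partition $[0,n)$. By (L1), $W=l$ throughout $I_l$. By (L2), $\chi$ holds throughout $I_l$. Hence $\mathit{run}_\chi(\vec x,n)$ holds, and
$$k_l=|\{i<n\mid W(\vec x^{(i)})\ge l\}|, \tag{4}$$
so the counters are unique.

Conversely, assume $\mathit{run}_\chi(\vec x,n)$ and define the counters by (4). By (L1), $W=l$ throughout $I_l$. So $\Lambda_l$ holds at both ends of every non-empty $I_l$. ∎

### 5.2 Cascades

Level functions can be obtained from a criterion that only concerns a single iteration.

**Definition 5 (Cascade).** Formulas $\chi_0,\dots,\chi_r$ form a *cascade of length $r$* for $\chi_0$ given $\check\varphi$ if, with $\chi_{r+1}=\chi_r$, the following is valid for all $0\le j\le r$:
$$\check\varphi(\vec x)\land\big(\chi_j(\vec x)\Leftrightarrow\chi_{j+1}(\vec x)\big)\implies\big(\chi_j(\vec a(\vec x))\Leftrightarrow\chi_j(\vec x)\big).$$
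Its *variation* $V(\vec x)$ is the number of $j<r$ for which $\chi_j(\vec x)$ and $\chi_{j+1}(\vec x)$ have different truth values.

So a formula of the cascade can only flip towards its successor, and the last one never flips. The next lemma is a Boolean analogue of the Budan–Fourier theorem.

**Lemma 1.** *If $\check\varphi(\vec x)$ holds, then $V(\vec x)-V(\vec a(\vec x))\ge0$. This difference is even iff $\chi_0$ has the same truth value at $\vec x$ and $\vec a(\vec x)$.*

*Proof.* Let $b_j$ and $b_j'$ be the truth values of $\chi_j$ at $\vec x$ and $\vec a(\vec x)$. We have $b'_r=b_r$. For $j<r$ we have $b'_j\in\{b_j,b_{j+1}\}$: by definition if $b_j=b_{j+1}$, and trivially otherwise. Thus $b'_j=b_{\sigma(j)}$ with $\sigma(j)\in\{j,j+1\}$, and such a map $\sigma$ is non-decreasing. So $b'$ arises from $b$ by deleting and repeating entries, which cannot increase the variation. The second claim follows because the variation is even iff the first and last entries agree, and $b'_r=b_r$. ∎

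**Theorem 3 (Conditional Acceleration via Sign Variations).** *Fix $\check\varphi$.*

1. *If $\chi$ has a cascade of length $r$ with variation $V$, then $\lfloor V/2\rfloor$ is a level function for $\chi$. So (3) accelerates $\chi$ exactly with $\lfloor r/2\rfloor$ counters.*
2. *If $\chi$ is a Boolean combination of formulas with cascades of lengths $r_t$ and variations $V_t$, then $\sum_tV_t$ is a level function for $\chi$. So (3) accelerates $\chi$ exactly with $\sum_t r_t$ counters.*

*Proof.* In both cases, (L1) follows from Lemma 1. Assume the premises of (L2).

In case 1, $\chi$ holds at $\vec x^{(h)}$ and $\vec x^{(j)}$, so $V$ has the same parity at both states by Lemma 1. As $\lfloor V/2\rfloor$ agrees there too, so does $V$. Being non-increasing, $V$ is constant from $h$ to $j$. By Lemma 1, so is the truth value of $\chi$.

In case 2, the sum of the non-increasing $V_t$ is constant from $h$ to $j$. So each $V_t$ is constant there, and hence so is the truth value of each constituent of $\chi$. ∎

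**Remark 1.** All four techniques of Sec. 3 are instances of Thm. 3. Their premises say that the following are cascades, in the order of the table:
$$(\chi,\bot),\qquad(\chi,\top),\qquad(e>0,\ \Delta e>0,\ \bot),\qquad(e>0,\ \Delta e\ge0,\ \top).$$
The first two need no counter. In the third, $e>0$ forces $V=1$, so $k_1=0$ and we recover the constraint of [1]. The fourth uses one counter and makes eventual increase exact.

**Example 1.** The loop $\mathcal T_{cub}$ has the cascade $(x_3>0,\ x_2>0,\ x_1<0,\ \bot)$. We obtain
$$\Lambda_1\equiv x_3>0\land x_2\le0\land x_1<0,\qquad\Lambda_0\equiv x_3>0\land(x_2>0\lor x_1\ge0).$$
So the loop is equivalent to the following polynomial constraint with one counter $k$:
$$\big(k=0\lor\Lambda_1(\vec x)\land\Lambda_1(\vec x^{(k-1)})\big)\land\big(k=n\lor\Lambda_0(\vec x^{(k)})\land\Lambda_0(\vec x^{(n-1)})\big).$$

## 6 Completeness

We now show that cascades always exist if all eigenvalues are non-negative reals. For such an update, the *depth* of a polynomial $p$ is the least $r$ such that
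$$(S-\lambda_r)\cdots(S-\lambda_0)\,p=0\qquad\text{for some }\lambda_0,\dots,\lambda_{r-1}\ge0\text{ and }\lambda_r>0.$$
It exists and is computable: take the roots of $\mu_p$, and add the root $1$ if none of them is positive. If $p(\vec x^{(i)})$ is a polynomial of degree $r$ in $i$, then $p$ has depth at most $r$.

**Lemma 2.** *If $p$ has depth $r$, then $p>0$ has a cascade of length $r$ given $\top$.*

*Proof.* Let $e_0=p$ and $e_{j+1}=(S-\lambda_j)e_j$, and let $\chi_j$ be $e_j>0$. We have $e_j\circ\vec a=\lambda_je_j+e_{j+1}$ with $\lambda_j\ge0$. So $e_j\circ\vec a$ is positive if $e_j$ and $e_{j+1}$ are both positive, and non-positive if both are non-positive. Finally, $e_r\circ\vec a=\lambda_re_r$ with $\lambda_r>0$, so $\chi_r$ never flips. ∎

Although $\vec x^{(i)}$ may have exponentially many bits, signs are easy to evaluate.

**Lemma 3.** *Fix a C-finite update with non-negative real eigenvalues and a polynomial $e$ with real algebraic coefficients. The sign of $e(\vec x^{(i)})$ is computable in time polynomial in the bit length of $\vec x$ and $i$.*

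*Proof.* Let $\vec x$ have $s\ge1$ bits, and let $c$ be a large constant. If $i\le cs$, we simulate the update.

Otherwise, we compute the numbers $P_\lambda(\vec x,i)$ from (1) exactly, in a fixed real number field. By Liouville's inequality, each non-zero one has absolute value between $(2^si)^{-O(1)}$ and $(2^si)^{O(1)}$. The bases $\lambda$ are distinct positive constants and $i>cs$. So the non-zero summand with the largest $\lambda$ determines the sign. If there is none, the sign is $0$. ∎

**Theorem 4 (Completeness).** *Let $\vec a$ be C-finite of rank $0$ and let $\varphi$ be any polynomial guard. One can compute a derivation*
$$[\![\,\top\mid\top\mid\varphi\mid\vec a\,]\!]\leadsto_e^*[\![\,\psi\mid\varphi\mid\top\mid\vec a\,]\!].$$
*The constraint $\psi$ is equivalent to $\langle\varphi,\vec a\rangle$, unambiguous, and efficient. Given $\vec x$ and $n$, the only candidate for its counters can be computed in polynomial time.*

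*If all eigenvalues are non-negative and $\varphi$ is a conjunction of inequations $p_t>0$ of depths $r_t$, then $\psi$ has $\sum_t\lfloor r_t/2\rfloor$ counters.*

*Proof.* We show that every clause $\chi$ can be processed without using $\check\varphi$. If all eigenvalues are non-negative, this follows from Lemma 2 and Thm. 3. Here we use part 1 of Thm. 3 for single inequations, which gives the stated number of counters.

In general, we search for an $L\ge1$ such that $\lambda^L\ge0$ for all eigenvalues $\lambda$. It exists because the rank is $0$. For each $0\le j<L$, we introduce a counter $n_j$ with the condition $n\le Ln_j+j<n+L$, which forces $n_j=\lceil(n-j)/L\rceil$. We conjoin the constraint (3) for the loop $\langle\chi\circ\vec a^j,\vec a^L\rangle$, with $n_j$ in place of $n$. Note that Thm. 2 also holds for zero iterations. By (2), the result is exact and unambiguous.

Now Thm. 1 applies. Each atom of $\psi$ either compares counters or is a polynomial condition on a single state of the $\vec a^L$-orbit of $\vec x$. So $\psi$ is efficient by Lemma 3. By (L1), the counters (4) can be found by binary search, again using Lemma 3. ∎

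Since the proof never uses $\check\varphi$, cheaper techniques may be tried first. Whatever they leave unprocessed can be accelerated exactly. If the closed form of the loop is polynomial, then so is $\psi$.

## 7 Counters Are Necessary

Thm. 4 uses $\lfloor r/2\rfloor$ counters for $\mathcal T_r$. We show that this is optimal.

We use that the real field with exponentiation is o-minimal [15], and three consequences [16]:

- A definable subset of $\mathbb R$ is a finite union of points and intervals.
- The members of a definable family have a bounded number of connected components.
- A definable set with empty interior is nowhere dense.

**Theorem 5 (Optimality).** *Let $\psi$ be a constraint built from $+,-,\cdot,/$, exponentiation with positive bases, and arbitrary functions of $n$ and the counters. If $\psi$ is equivalent to $\mathcal T_r$, then it has at least $\lfloor r/2\rfloor$ counters.*

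*Proof.* Let $m=\lfloor r/2\rfloor$, and let $\psi$ have $c$ counters. The closed form of $\mathcal T_r$ is polynomial. So if we treat the subterms that depend only on $n$ and $\vec k$ as real parameters, $\psi$ is a definable condition on $\vec x\in\mathbb R^{r+1}$.

For $\vec w\in\mathbb R^m$, let $Q_{\vec w}(i)=\prod_{l=1}^m(i-w_l)^2$. Let $\vec\xi(\vec w)$ consist of the finite differences of $Q_{\vec w}$ at $0$ of orders $0,\dots,r$. Starting from $q\,\vec\xi(\vec w)$, the value of $x_0$ after $i$ steps is $q\,Q_{\vec w}(i)$. Define
$$Y_{n,\vec k}=\{\vec w\in\mathbb R^m\mid\psi(q\,\vec\xi(\vec w),n,\vec k)\text{ for all sufficiently large }q\in\mathbb R\}.$$
The interiors of these sets belong to one definable family. So each has at most $C$ connected components, with $C$ independent of $n$ and $\vec k$.

Fix $n$ and let $\vec w\in\mathbb Q^m$. For each of the finitely many $\vec k$, the truth value of $\psi(q\,\vec\xi(\vec w),n,\vec k)$ is eventually constant in $q$. Moreover, $q\,\vec\xi(\vec w)$ is an integer vector for arbitrarily large $q$. As $\psi$ is equivalent to $\mathcal T_r$, we get
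$$\vec w\in\textstyle\bigcup_{\vec k}Y_{n,\vec k}\iff\text{no $w_l$ lies in }\{0,\dots,n-1\}.$$

The hyperplanes $w_l=i$ with $0\le i<n$ cut $\mathbb R^m$ into $(n+1)^m$ open cells. Rational points are dense in these hyperplanes, so the interior of $Y_{n,\vec k}$ avoids them. Thus each of its components lies in a single cell.

On the other hand, the finitely many $Y_{n,\vec k}$ cover a dense subset of each cell. So one of them is somewhere dense in that cell, and then its interior meets the cell. Counting components gives $(n+1)^m\le C(n+1)^c$ for all $n>0$. Hence $c\ge m$. ∎

This answers the question on quadratic closed forms. In the arithmetic of Thm. 5, no formula over $\vec x,n,\vec x'$ alone is equivalent to $\mathcal T_2$, since substituting $\vec x^{(n)}$ for $\vec x'$ would give a constraint without counters. By Thm. 4, one counter per inequation suffices for all loops in question.

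For these loops, the counter can also be traded for integer division. If $\Delta^3e=0$, then $e>0$ holds $n>0$ times iff
$$e(\vec x)>0\ \land\ e(\vec x^{(n-1)})>0\ \land\ \big(\Delta^2e(\vec x)>0\land0<\kappa<n\Rightarrow e(\vec x^{(\kappa)})>0\big),$$
where $\kappa=\lceil-\Delta e(\vec x)/\Delta^2e(\vec x)\rceil$. Indeed, a concave sequence is minimal at an end of the range, and a strictly convex one is minimal at an end or at $\kappa$.

## 8 A Dichotomy for C-Finite Updates

We now turn to updates of positive rank. For a fixed loop $\mathcal T$, let $\mathrm{Run}(\mathcal T)$ be the problem of deciding $\mathit{run}_\varphi(\vec x,n)$, with $\vec x$ and $n$ given in binary. If $\mathcal T$ has an equivalent efficient constraint, then $\mathrm{Run}(\mathcal T)\in\mathrm{NP}$, whichever function symbols the constraint uses.

**Definition 6 (Tame Update).** A C-finite update is *tame* if it has rank $0$, or if it has rank $1$ and all its non-zero eigenvalues are simple.

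For instance, every affine update in two variables is tame, whereas $(y_1,y_2,y_3)\leftarrow(3y_1-4y_2,\,4y_1+3y_2,\,y_3+1)$ is not. Adding variables that the update leaves unchanged does not affect tameness.

**Theorem 6 (Dichotomy).** *Let $\vec a$ be C-finite.*

1. *If $\vec a$ is tame, then $\mathrm{Run}(\langle\varphi,\vec a\rangle)\in\mathrm P$ for every polynomial guard $\varphi$.*
2. *Otherwise, after adding nine unchanged variables, there is a polynomial guard $\varphi$ such that $\mathrm{Run}(\langle\varphi,\vec a\rangle)$ is coNP-hard. This loop has no equivalent efficient constraint unless $\mathrm{NP}=\mathrm{coNP}$.*

The proof uses three published results. Below, "height" means absolute logarithmic height, and $|\cdot|$ is the Euclidean norm.

- **(B)** Fix algebraic numbers $z_1,\dots,z_\nu$ of modulus $1$ and a degree bound. There is a $c$ such that for all $\vec h\in\mathbb Z^\nu$, all $s\ge1$, and all algebraic $\zeta$ within the degree bound and of height at most $s$, the number $\big|\prod_l z_l^{h_l}-\zeta\big|$ is $0$ or at least $(2+|\vec h|)^{-cs}$. This is a standard form of Baker's theorem [17].
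- **(ILP)** Integer linear programs with a fixed number of variables can be solved in polynomial time [18].
- **(MA)** Given positive integers $\alpha,\beta,\gamma$, it is NP-complete whether $\alpha u^2+\beta v=\gamma$ has a solution $u,v\in\mathbb N$ [19].

We also use that arguments of algebraic numbers of bounded degree can be approximated in time polynomial in their bit size and the number of digits.

### 8.1 Tame Updates

*Proof of Thm. 6, part 1.* Rank $0$ is covered by Thm. 4, so let the rank be $1$. For a suitable $L$, the $L$-th powers of the phases generate an infinite cyclic group. So by (2), we may assume that every non-zero eigenvalue is of the form $\rho z^h$ with $\rho>0$ and $h\in\mathbb Z$. Here $z=\exp(2\pi\sqrt{-1}\,\theta)$ is algebraic and not a root of unity.

Let $\vec x$ have $s\ge1$ bits. By (1), for each atom $p>0$ and all $i$ beyond a constant,
$$p(\vec x^{(i)})=\sum_\rho\rho^iF_\rho(z^i).$$
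The $F_\rho$ are Laurent polynomials of bounded degree whose coefficients are fixed polynomials in $\vec x$. They are real on the unit circle, by uniqueness of this representation. If they all vanish, the atom is false for all these $i$.

Otherwise, let $F=F_\rho$ be the non-zero one with the largest $\rho$. Its coefficients and roots have bounded degree and height $O(s)$. As $z$ has positive height, $z^i$ can be a root of $F$ only if $i=O(s)$. For larger $i$, factoring $F$ and applying (B) gives $|F(z^i)|\ge i^{-O(s)}$. The remaining summands are bounded by $2^{O(s)}\kappa^i\rho^i$ for a constant $\kappa<1$. So there is an $N=O(s^2)$ such that for all $i\ge N$, $F(z^i)$ is non-zero and has the sign of $p(\vec x^{(i)})$.

We simulate the first $\min(n,N)$ iterations. For the others, we cut the unit circle at $1$ and at the roots of the polynomials $F$ of all atoms. For $i\ge N$, the truth value of the guard depends only on the open arc containing $z^i$. There are boundedly many arcs, and their truth values can be computed in polynomial time.

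Consider an arc with angles $2\pi\theta_-<2\pi\theta_+$ on which the guard is false. We must decide whether
$$\theta_-<i\theta-j<\theta_+,\qquad N\le i<n$$
has an integer solution $(i,j)$. By (B), all these numbers $i\theta-j$ have distance at least $\eta=n^{-O(s)}$ from $\theta_\pm$. So we may replace $\theta$ and $\theta_\pm$ by rationals within $\eta/(3n)$ and apply (ILP). ∎

### 8.2 All Other Updates

If $\vec a$ is not tame, then one of the following holds.

- **Case I** ($\nu=2$). Two eigenvalues have multiplicatively independent phases $z_1,z_2$.
- **Case II** ($\nu=1$). Some eigenvalue has a phase $z_1$ that is not a root of unity, and some non-zero eigenvalue is not simple.

Each eigenvalue $\lambda$ involved has an eigenvector $f\ne0$ of $S$ with algebraic coefficients. For the non-simple one in Case II, we can choose $f$ together with a polynomial $\tilde f$ such that $S\tilde f=\lambda(\tilde f+f)$.

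Fix an integer state $\vec x_*$ at which none of these $f$ vanishes. Along its orbit, each $f$ is multiplied by its $\lambda$ in every step, and $\tilde f/f$ increases by $1$. So the numbers $z_l^i$, and in Case II also $i$, are fixed semi-algebraic functions of the state $\vec x_*^{(i)}$. By Tarski's theorem, a guard can express any first-order condition on them and on the unchanged variables.

Write $z_l=\exp(2\pi\sqrt{-1}\,\theta_l)$, and let $\vec t_i\in(-\frac12,\frac12]^\nu$ be congruent to $i\vec\theta$ modulo $\mathbb Z^\nu$. Define $\vec o_i\in\mathbb R^2$ as $\vec t_i$ in Case I and as $(t_i,i)$ in Case II. The key fact is that, in a suitable window, the points $\vec o_i$ form an exact two-dimensional grid.

**Lemma 4 (Grid).** *There is a constant $c_0\in\mathbb N$ such that for every sufficiently large integer $M$, there are an integer $n\le M^{c_0}$ and an invertible $\Phi\in\mathbb R^{2\times2}$ with $\|\Phi\|,\|\Phi^{-1}\|\le M^{c_0}$ that satisfy:*

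- *(a) For all $u,v\in\{0,\dots,M\}$, there is an $i<n$ with $\Phi^{-1}\vec o_i=(u,v)$ and $|\vec t_i|\le6M^{-3}$.*
- *(b) If $i<n$ and $\Phi^{-1}\vec o_i\in[-M-1,M+1]^2$, then $\Phi^{-1}\vec o_i\in\mathbb Z^2$.*

*The number $n$ and any $O(\log M)$ digits of $\Phi$ are computable in time polynomial in $\log M$.*

*Proof.* By (B), there is an integer $c\ge1$ such that
$$\operatorname{dist}(\vec h\cdot\vec\theta,\mathbb Z)\ge(2+|\vec h|)^{-c}\qquad\text{for all }\vec h\in\mathbb Z^\nu\setminus\{\vec 0\}. \tag{5}$$
Let $\varepsilon=M^{-4}$ and $E=(M^8+2)^c$. By Dirichlet's theorem, there are $1\le q\le4E^2$ and $\vec j\in\mathbb Z^\nu$ such that all components of $\vec\tau=q\vec\theta-\vec j$ have absolute value at most $1/(2E)$. Applying (ILP) to a rational approximation of $\vec\theta$, we find such a pair with the weaker bound $|\vec\tau|\le1/E$. Dividing by the gcd, we may assume $\gcd(q,\vec j)=1$. By (5),
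$$M^8\le q\le M^{O(1)}\qquad\text{and}\qquad M^{-O(1)}\le|\vec\tau|\le\varepsilon^2.$$
Let $n=2Mq$.

*Case II.* Choose $0\le q'<q$ with $q'j\equiv1\pmod q$, and let $\sigma=(1+q'\tau)/q$. Then $\sigma\equiv q'\theta\pmod 1$ and $|\sigma|\le2\varepsilon^2$. Let $\Phi$ have the columns $(\tau,q)$ and $(\sigma,q')$, so that $\det\Phi=-1$.

Both columns and all $\vec o_i$ lie in the lattice $\mathbb Z(\theta,1)+\mathbb Z(1,0)$, which has covolume $1$. So the columns are a basis of this lattice, which proves (b). For (a), take $i=uq+vq'<n$. Then $t_i=u\tau+v\sigma$, as this number has absolute value at most $3M\varepsilon^2$.

*Case I.* The lattice $\Gamma=\mathbb Z^2+\mathbb Z\,\vec j/q$ has covolume $1/q$. So $q\det(\vec g,\vec g')\in\mathbb Z$ for all $\vec g,\vec g'\in\Gamma$.

By Minkowski's theorem, $\Gamma$ has a non-zero vector whose components along and orthogonal to $\vec\tau$ have absolute value at most $\varepsilon$ and $1/(q\varepsilon)$, respectively. Applying (ILP) to rational approximations, we find a vector $\vec g\ne\vec 0$ that meets these bounds up to a factor of $2$. We divide it so that it is primitive in $\Gamma$. With $D=\det(\vec\tau,\vec g)$, we get
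$$|\vec g|\le4\varepsilon\qquad\text{and}\qquad|D|\le2\varepsilon/q.$$
Moreover, $D=\det(\vec\theta,q\vec g)-q\det(\vec j/q,\vec g)$. The last term is an integer, and $q\vec g$ is a non-zero integer vector of length at most $q$. So (5) gives $|D|\ge(2+q)^{-c}$.

Choose $0\le q'<q$ with $\vec g\equiv q'\vec j/q\pmod{\mathbb Z^2}$, and let $\vec\sigma=\vec g+(q'/q)\vec\tau$. Then $\vec\sigma\equiv q'\vec\theta$ and $|\vec\sigma|\le5\varepsilon$. Let $\Phi$ have the columns $\vec\tau$ and $\vec\sigma$. Its determinant is $D$, so $\|\Phi^{-1}\|\le M^{O(1)}$.

For (a), take $i=uq+vq'<n$. Then $\vec t_i=u\vec\tau+v\vec\sigma$, as this vector has length at most $6M\varepsilon$.

For (b), let $i<n$ and $\vec t_i=u\vec\tau+v\vec\sigma$ with real $|u|,|v|\le M+1$. The vector $\vec g_i=\vec t_i-(i/q)\vec\tau$ is congruent to $i\vec j/q$, so it lies in $\Gamma$. We have
$$\vec g_i=\omega\vec\tau+v\vec g,\qquad\text{where }\omega=u+(vq'-i)/q\text{ and }|\omega|\le4M+2.$$
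The integer $q\det(\vec g_i,\vec g)=q\omega D$ has absolute value at most $2\varepsilon(4M+2)<1$. Hence $\omega=0$ and $\vec g_i=v\vec g$. As $\vec g$ is primitive, $v\in\mathbb Z$. Now $i\vec j/q\equiv vq'\vec j/q$ and $\gcd(q,\vec j)=1$ imply that $q$ divides $i-vq'$. So $u=(i-vq')/q\in\mathbb Z$. ∎

*Proof of Thm. 6, part 2.* Let $\alpha,\beta,\gamma$ be an instance of (MA). Let $M$ be the maximum of $\alpha,\beta,\gamma$ and a sufficiently large constant, and take $n$ and $\Phi$ from Lemma 4.

The guard cannot read the angles $\vec t_i$, but it can approximate them. Let $P$ be the Taylor polynomial of $\arcsin$ at $0$ of the fixed degree $K=c_0+2$. Obtain $\hat o_i$ from $\vec o_i$ by replacing each angle $t_{i,l}$ with $P(\operatorname{Im}z_l^i)$. If $|z_l^i-1|\le M^{-2}$, this value differs from $2\pi t_{i,l}$ by $O(M^{-2K})$.

Divide the columns of $\Phi^{-1}$ that belong to angles by $2\pi$. Let $\Psi$ be a rational approximation of the resulting matrix with entrywise error at most $M^{-4}/n$, and let $(\hat u,\hat v)=\Psi\hat o_i$. For $i<n$, the total error is $O(M^{c_0-2K}+M^{-4})$, so
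$$|z_l^i-1|\le M^{-2}\text{ for all }l\quad\implies\quad|(\hat u,\hat v)-\Phi^{-1}\vec o_i|\le M^{-3}. \tag{6}$$

The nine unchanged variables store $\alpha,\beta,\gamma,M$, the four numerators of $\Psi$, and their common denominator. The guard, which does not depend on the instance, is $\Theta\ge1$, where
$$\Theta=M^4\sum_{l=1}^\nu|z_l^i-1|^2+4(\alpha\hat u^2+\beta\hat v-\gamma)^2+\Big(\frac{2\hat v-M}{M+1}\Big)^2.$$
We claim that $\Theta<1$ holds for some $i<n$ iff the instance has a solution.

Let $(u,v)$ be a solution. Then $u,v\le M$, so we can take $i$ from Lemma 4(a). We have $|z_l^i-1|=O(M^{-3})$, so (6) applies. The first two summands of $\Theta$ are $O(M^{-2})$. The third is at most $\big(\frac{M+2M^{-3}}{M+1}\big)^2\le1-\frac1{2M}$. Hence $\Theta<1$.

Conversely, let $\Theta<1$ for some $i<n$. The first summand shows that (6) applies. The third gives $-\frac12<\hat v<M+\frac12$. The second gives $|\alpha\hat u^2+\beta\hat v-\gamma|<\frac12$, and thus $\hat u^2\le2M$. By (6) and Lemma 4(b), $(u,v)=\Phi^{-1}\vec o_i$ is an integer point with $v\ge0$. The integer $\alpha u^2+\beta v-\gamma$ has absolute value at most $\frac12+O(1/M)<1$. So $(|u|,v)$ is a solution.

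Thus the loop runs $n$ times from $\vec x_*$, extended by the nine values, iff the instance has no solution. The reduction takes polynomial time. ∎

Hardness does not depend on non-linear or disjunctive guards.

**Corollary 1.** *There is a fixed integer matrix $A$ such that $\mathrm{Run}(\langle x_1>0,\,A\vec x\rangle)$ is coNP-hard.*

*Proof.* Apply Case II to
$$(y_1,y_2,y_3,y_4)\leftarrow(3y_1-4y_2,\;4y_1+3y_2,\;5y_3,\;y_4+1),$$
started in $(1,0,1,0)$. The phase $z_1=(3+4\sqrt{-1})/5$ is not an algebraic integer, so it is not a root of unity. We have $z_1^i=(y_1+\sqrt{-1}\,y_2)/y_3$ and $i=y_4$.

So $\Theta$ is a rational function of the variables whose denominator is positive on the runs considered. On these runs, $\Theta\ge1$ is equivalent to $\Pi>0$ for one integer polynomial $\Pi$. The update acts by an integer matrix on the monomials of degree at most $\deg\Pi$. Take these monomials as variables, and add a variable $x_1$ that stores the value of $\Pi$. ∎

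**Remark 2.** For tame updates of rank $1$, Thm. 6 gives a polynomial-time algorithm, but we do not construct a constraint like (3). A formula exists in a richer language: every set in NP is definable by an equation over addition, multiplication, and bitwise conjunction, with existential variables of polynomial bit length [24]. So unless NP = coNP, the tame updates are exactly those for which all guards (possibly with additional unchanged variables) can be accelerated exactly in that language. This encoding is generic, and we do not expect it to be practical.

## 9 Related Work

The calculus, the notion of conditional acceleration, and the proof pattern of Thm. 1 are due to Frohn [1]; see also [2]. Frohn also mentions splitting a run into two parts to make eventual increase exact, and leaves its study open. The last cascade in Remark 1 realizes this idea, and Thm. 3 extends it to any number of changes of monotonicity.

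Complete exact acceleration is known for finite monoid affine loops and for octagonal relations [6, 7]. These results yield Presburger formulas, so they exclude super-linear growth. Finite monoid updates have rank $0$, whereas octagonal relations may be non-deterministic and are not covered here. The methods of [8, 9] handle larger classes of linear loops, but their summaries over-approximate in general.

The closest recent work is by Frohn, Giesl, Giesl, and Lommen [4]. They bound the number of real roots of the guard's closed form for linear loops with real eigenvalues, and use this bound to eliminate a quantifier over iterations. Their goal is to decide whether the runtime is constant, and their sample points do not characterize the runs from a given state.

Lemma 1 adapts the classical Budan–Fourier argument. The points where the variation drops correspond to the virtual roots of [12]. Locating integer sign changes through finite differences appears in [13], and the conditions on cascades resemble nested ranking functions [14].

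Sec. 8.1 follows the use of Baker's theorem for low-order recurrences and low-dimensional systems [20, 21]. Combining a rotation with polynomial growth, as in Case II, also underlies the Diophantine hardness result of [20], which concerns decidability of unbounded positivity. The NP-hardness of the Skolem problem [23] needs recurrences of unbounded order.

Bacik, Ouaknine, and Worrell [22] show that for every fixed order, the existence of a zero below a binary bound can be decided in coRP. By Cor. 1, the corresponding positivity problem is coNP-hard even for one fixed recurrence relation. We are not aware of an earlier result of this kind.

## 10 Conclusion and Future Work

We extended the acceleration calculus by counters and by a technique that generalizes its four monotonicity techniques. The extended calculus is complete and exact for all polynomial guards and all C-finite updates of rank $0$, and the number of counters per inequation is optimal. Among all C-finite updates, the tame ones are exactly those whose runs can always be checked in polynomial time, unless P = NP.

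The technique has not been implemented, so its effect on SMT-based verification remains to be measured. It also remains open whether tame updates of rank $1$ admit simple constraints in the style of (3).
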